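\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Anti-de Sitter Space of Any Dimension from a Random Walk\\ with the Fewest Spin States in a Holographic Tensor Network}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study random walks of spins in a classicalized holographic tensor network with $d$ boundary dimensions and branching number $b$.
We construct a finite-range walk whose rates are the same for all spin states and which relaxes to an explicit steady state at a rate independent of the network size.
This steady state induces the $(d+1)$-dimensional anti-de Sitter space metric exactly at every site.
The model has $d+1$ spin states for odd $b$ and $2d+1$ for even $b$, and we prove that no distribution with fewer states induces this metric.
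We also determine which planar warped metrics can be induced, and the least number of states for each.
\end{abstract}

\maketitle

A holographic tensor network (HTN) stacks the steps of entanglement renormalization\cite{Vidal} into layers, and the resulting graph resembles a spatial slice of anti-de Sitter (AdS) space-time\cite{Swingle}.
Konishi replaced the quantum state of this network by a classical ensemble of spins, obtaining the {\it classicalized} HTN\cite{Konishi1,Konishi3}, and in Ref.\cite{Konishi2} he let these spins perform a random walk.
To a positive distribution $f_\alpha(v)$ of $N$ spin states $\alpha$ on the sites $v$, he assigned the metric
\begin{equation}
g_{AB}(v)=\frac{1}{N}\sum_{\alpha}\frac{\delta\ln f_\alpha(v)}{\delta v_A}\frac{\delta\ln f_\alpha(v)}{\delta v_B}\;,\label{eq:metric}
\end{equation}
where $\delta$ is a lattice difference and we have changed to natural logarithms.
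With $N=2$ in the binary network, he obtained the AdS$_2$ space metric from a steady state.
He also stated, without derivation, that the AdS$_{d+1}$ space requires $d$ bipartite-spin states per site.

Besides the restriction to two dimensions, that model has two limitations.
First, its hopping rates depend on $\alpha$ and are staggered in the same pattern as the solution.
Second, its steady state has the form $2^n\gamma_\alpha(j)$, where $j$ labels the sites of layer $n$, and the radial difference is taken with $\gamma_\alpha$ held fixed.
However, the site directly below $(j,n)$ is $(2j,n-1)$, and $\gamma_\alpha(2j)\neq\gamma_\alpha(j)$ for odd $j$.
Along these radial edges, Eq.(\ref{eq:metric}) gives twice the required value.
We shall see that no two-state distribution avoids such a defect.

Other statistical models of the AdS space use the Fisher metric of a family of distributions with a continuum of outcomes\cite{BNT,CMS,EGJ}.
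For finite $N$, the smooth version of Eq.(\ref{eq:metric}) says that $\ln f/\sqrt N$ is an isometric immersion into $\mathbb R^N$.
For the AdS$_{d+1}$ space, this requires $N\ge 2d+1$ even locally\cite{Cartan}, and the best global construction known to us has $N=2d+2$\cite{Guimaraes}.
These works involve neither a network nor a random walk.

This article has three aims:
(i) to define, for every $d\ge1$ and $b\ge2$, a random walk whose rates do not depend on the spin state, and to prove that it relaxes;
(ii) to find a steady state of this walk in closed form, with
\begin{equation}
N=\begin{cases}d+1&(b\ \text{odd})\;,\\ 2d+1&(b\ \text{even})\end{cases}\label{eq:N}
\end{equation}
spin states; and
(iii) to show that this state induces the AdS$_{d+1}$ space metric at every site, and that Eq.(\ref{eq:N}) is the least possible number.
The last statement will follow from an exact count for all planar warped metrics.

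For the first aim, we specify the network.
Its layers are labeled by the integers $n\le L$, where $L\ge1$, and $n$ increases toward the infrared.
The sites of layer $n$ are $v=(j,n)$, where $j=(j_1,\ldots,j_d)$ and each $j_\mu$ is an integer modulo $6b^{L-n}$.
The periodicity only serves to make each layer finite.
The site $(j,n)$ has the boundary coordinate $x=b^nj$.
{\it Horizontal} edges join $(j,n)$ to $(j+e_\mu,n)$, where $e_\mu$ is the unit vector in direction $\mu=1,\ldots,d$.
{\it Radial} edges join $(j,n)$ to $(bj,n-1)$, which has the same $x$.
We write $v^\uparrow$ for the site joined to $v$ from above, if there is one.

We set $q=6$ for even $b$ and $q=2$ for odd $b$.
We also set $S=\{+1,-1\}$, except that $S=\{+1\}$ for $b=3$.
The walk depends on positive weights $w_\mu$ and a constant $A$ that satisfy
\begin{equation}
|S|\sum_{\mu=1}^d w_\mu=1\;,\qquad A\ge q\;,\label{eq:norm}
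\end{equation}
and whose values will be fixed below.
There are two kinds of hops, and neither changes $\alpha$.
The {\it inward} hops are
\begin{equation}
(b^kj+\sigma e_\mu,\,n-k)\ \to\ (j,n)\quad\text{at rate }\ w_\mu b^{-k}\;,\label{eq:in}
\end{equation}
for every site $(j,n)$, direction $\mu$, sign $\sigma\in S$, and $k=0,\ldots,q-1$.
Each consists of one horizontal step followed by $k$ radial steps, so $k=0$ is ordinary horizontal hopping.
Let $P(v)$ be the total rate of the inward hops that leave $v$.
The {\it outward} hop goes from $v=(j,n)$ to $(bj,n-1)$ at the rate
\begin{equation}
D(v)=A-P(v)+b^{-1}D(v^\uparrow)\;.\label{eq:out}
\end{equation}
The last term is omitted when $v^\uparrow$ does not exist, so Eq.(\ref{eq:out}) defines $D$ recursively from the top of each radial column.

For given $\mu$, $\sigma$, and $k$, at most one inward hop leaves any site.
Hence $P(v)\le\sum_{k=0}^{q-1}b^{-k}$, and Eqs.(\ref{eq:norm}) and (\ref{eq:out}) give
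\begin{equation}
\sum_{k=1}^{q-1}(1-b^{-k})\le D(v)\le 2A\;.\label{eq:Dbound}
\end{equation}
All rates are therefore positive, bounded independently of $L$, and independent of $\alpha$.

Let $W(v,v')$ be the total rate from $v$ to $v'$.
In the bulk $1\le n\le L$, the distribution obeys the master equation
\begin{equation}
\partial_tf_\alpha(v)=\sum_{v'}\bigl[W(v',v)f_\alpha(v')-W(v,v')f_\alpha(v)\bigr]\;.\label{eq:master}
\end{equation}
The layers $n\le0$ form a boundary reservoir in which $f_\alpha$ is held fixed; only the top $q-1$ of them feed the bulk.
A reservoir is unavoidable here.
In a closed, finite, irreducible walk with spin-independent rates, all the stationary $f_\alpha$ are proportional, and Eq.(\ref{eq:metric}) has rank at most one.

To prove relaxation, let $\epsilon(v,t)$ be the difference between two solutions of Eq.(\ref{eq:master}) with the same reservoir values.
Define $\|\epsilon\|=\sum_v\theta^n|\epsilon(v)|$ with $\theta=5/4$.
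Since $\epsilon=0$ in the reservoir, the triangle inequality bounds the right derivative of this norm by
\begin{equation}
\frac{d\|\epsilon\|}{dt}\le\sum_v\theta^n|\epsilon(v)|\sum_{v'}W(v,v')\bigl(\theta^{n'-n}-1\bigr)\;,
\end{equation}
where $n'$ is the layer of $v'$.
The inner sum is at most
\begin{equation}
\sum_{k=1}^{q-1}b^{-k}(\theta^k-1)-\frac{D(v)}{5}\;.
\end{equation}
By Eq.(\ref{eq:Dbound}), this is at most $\frac1{12}-\frac2{15}=-\frac1{20}$ for $q=2$, $b\ge3$, and at most $\frac23-\frac45=-\frac2{15}$ for $q=6$, $b\ge2$.
Thus
\begin{equation}
\|\epsilon(t)\|\le e^{-t/20}\,\|\epsilon(0)\|\;.\label{eq:relax}
\end{equation}
In particular, the reservoir values determine the steady state uniquely.

Next, we construct the steady state.
Its horizontal pattern is a curve that is folded once more in each lower layer, as in the corrugations of Nash and Kuiper\cite{Nash,Kuiper}.
Let $\zeta=e^{2\pi i/q}$, and define $b$ powers of $\zeta$ by
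\begin{equation}
(\xi_1,\ldots,\xi_b)=\begin{cases}
(\zeta,\ast,\zeta^{-1})&(b\ \text{even})\;,\\
(-1,1,1)&(b=3)\;,\\
(-1,1,1,1,\ast,-1)&(b\ge5\ \text{odd})\;,
\end{cases}
\end{equation}
where $\ast$ stands for as many pairs $1,-1$ as are needed, possibly none.
In every case $\sum_k\xi_k=1$ and $\xi_1=\zeta$, and $\xi_b=\zeta^{-1}$ unless $b=3$.
In the top layer, let $s_L(l)$ be $0$ for even $l$ and $1$ for odd $l$.
We obtain $s_{n-1}$ from $s_n$ by keeping $s_{n-1}(bl)=s_n(l)$ and replacing each step $\tau=s_n(l+1)-s_n(l)$ by the $b$ steps $\xi_1\tau,\ldots,\xi_b\tau$.
For $b=2$, this is a variant of L\'evy's curve\cite{Levy} in which the steps keep their length.

Every step of every $s_n$ is a power of $\zeta$, so $s_n$ is real for odd $b$.
After $k$ replacements, a step $\tau$ has become a path whose first step is $\zeta^k\tau$ and, for $b\neq3$, whose last step is $\zeta^{-k}\tau$.
Hence, for $\sigma\in S$,
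\begin{align}
s_{n-k}(b^kl)&=s_n(l)\;,\label{eq:keep}\\
s_{n-k}(b^kl+\sigma)-s_n(l)&=\zeta^{\sigma k}\bigl[s_n(l+\sigma)-s_n(l)\bigr]\;.\label{eq:rotate}
\end{align}
As $k$ runs from $0$ to $q-1$, the right-hand side of Eq.(\ref{eq:rotate}) runs once through all the $q$-th roots of unity, whatever the site.
This is why the rates need no information about the pattern.

Our candidate for the steady state is
\begin{equation}
f_\alpha(j,n)=b^{-n}\exp\sum_{\mu=1}^d\re\bigl[\bar c_{\alpha\mu}\,s_n(j_\mu)\bigr]\;,\label{eq:steady}
\end{equation}
with $\alpha=0,\ldots,N-1$ and constants $c_{\alpha\mu}$.
Because $-1$ is a power of $\zeta$, we can define
\begin{align}
\Phi(c)&\equiv\sum_{k=0}^{q-1}\bigl[e^{\re(\bar c\zeta^k)}-1\bigr]\nonumber\\
&=\sum_{k=0}^{q-1}\bigl[\cosh\re(\bar c\zeta^k)-1\bigr]\ge0\;.
\end{align}
The factor $b^{-k}$ in the rate (\ref{eq:in}) cancels the factor $b^k$ from Eq.(\ref{eq:steady}).
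By Eqs.(\ref{eq:keep}) and (\ref{eq:rotate}), the inward hops therefore bring into any site $v$ the current $A_\alpha f_\alpha(v)$, where
\begin{equation}
A_\alpha=q+|S|\sum_{\mu=1}^dw_\mu\Phi(c_{\alpha\mu})\;.\label{eq:Aalpha}
\end{equation}
The outward hop from $v^\uparrow$, if present, brings in $b^{-1}D(v^\uparrow)f_\alpha(v)$.
By Eq.(\ref{eq:out}), the current leaving $v$ is $[A+b^{-1}D(v^\uparrow)]f_\alpha(v)$.
So Eq.(\ref{eq:steady}) is stationary exactly when $A_\alpha=A$ for all $\alpha$.
It remains to choose $c_{\alpha\mu}$ and $w_\mu$ so that Eq.(\ref{eq:Aalpha}) does not depend on $\alpha$.

We use coefficients of Helmert type\cite{Helmert}, with $N$ given by Eq.(\ref{eq:N}).
For odd $b$, the column $(c_{0\mu},\ldots,c_{N-1,\mu})$ is
\begin{equation}
\begin{gathered}
(\underbrace{y_\mu,\ldots,y_\mu}_{\mu},z_\mu,0,\ldots,0)\;,\\
y_\mu=\sqrt{\frac{N}{\mu(\mu+1)}}\;,\quad z_\mu=-\mu y_\mu\;.
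\end{gathered}\label{eq:codd}
\end{equation}
For even $b$, with $m=2\mu-1$, it is
\begin{equation}
\begin{gathered}
(\underbrace{y_\mu,\ldots,y_\mu}_{m},z_\mu,\bar z_\mu,0,\ldots,0)\;,\\
y_\mu=\sqrt{\frac{2N}{m(m+2)}}\;,\quad z_\mu=-\frac{my_\mu}{2}+i\sqrt{\frac N2}\;.
\end{gathered}\label{eq:ceven}
\end{equation}

The function $\Phi$ is invariant under $c\to\zeta c$ and $c\to\bar c$.
Since $z_1=-y_1$ for odd $b$ and $z_1=\zeta^2y_1$ for even $b$, we have $\Phi(z_1)=\Phi(y_1)$.
For $\mu\ge2$, we have $\Phi(z_\mu)>\Phi(y_\mu)$.
This is immediate for odd $b$, where $\Phi(c)=2(\cosh c-1)$.
For even $b$, we use $m\ge3$ and the inequality $\cosh px-1\ge p^2(\cosh x-1)$ for $p\ge1$, which give
\begin{align}
\Phi(z_\mu)&\ge2\bigl(\cosh\tfrac32y_\mu-1\bigr)\ge\tfrac92(\cosh y_\mu-1)\;,\\
\Phi(y_\mu)&=2(\cosh y_\mu-1)+4\bigl(\cosh\tfrac12y_\mu-1\bigr)\nonumber\\
&\le3(\cosh y_\mu-1)\;.
\end{align}
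Starting from any $w_1>0$, we can thus define positive weights by
\begin{equation}
w_\mu=\frac{w_{\mu-1}\Phi(z_{\mu-1})}{\Phi(z_\mu)-\Phi(y_\mu)}\quad(\mu\ge2)\;.\label{eq:w}
\end{equation}

We claim that $\sum_{\nu\le\mu}w_\nu\Phi(c_{\alpha\nu})=w_\mu\Phi(z_\mu)$ for every $\alpha$ with $c_{\alpha\mu}\neq0$.
This holds for $\mu=1$.
For $\mu\ge2$, the states with $c_{\alpha\mu}=z_\mu$ or $\bar z_\mu$ have $c_{\alpha\nu}=0$ for all $\nu<\mu$, so it holds for them.
The states with $c_{\alpha\mu}=y_\mu$ have $c_{\alpha,\mu-1}\neq0$.
By induction, their sum is $w_{\mu-1}\Phi(z_{\mu-1})+w_\mu\Phi(y_\mu)$, which equals $w_\mu\Phi(z_\mu)$ by Eq.(\ref{eq:w}).
The column $\mu=d$ has no zero entry, so $A_\alpha$ is the same for all $\alpha$.
We fix $w_1$ by Eq.(\ref{eq:norm}) and set $A=q+|S|w_d\Phi(z_d)$.
Equation (\ref{eq:steady}) is then a steady state.

For the third aim, we state precisely what it means to induce a metric.
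Consider the planar warped metric
\begin{equation}
ds^2=d\rho^2+\sum_{\mu=1}^dh_\mu(\rho)^2dx_\mu^2\;,\qquad h_\mu>0\;,\label{eq:warp}
\end{equation}
with layer $n$ placed at $\rho_n>\rho_{n-1}$.
The network is undirected, so there is no reason to prefer forward differences to backward ones.
We say that $f_\alpha$ {\it induces} Eq.(\ref{eq:warp}) if Eq.(\ref{eq:metric}) equals it at every site, for every choice of one incident edge in each direction.
In terms of the vector $X(v)=N^{-1/2}(\ln f_\alpha(v))_\alpha\in\mathbb R^N$, this amounts to two conditions.

(a) The increment of $X$ has length $a_{n,\mu}\equiv b^nh_\mu(\rho_n)$ along each horizontal edge of direction $\mu$ in layer $n$, and length $\rho_n-\rho_{n-1}$ along each radial edge between layers $n$ and $n-1$.

(b) The increments along two edges that share a site and have different directions are orthogonal.

The AdS$_{d+1}$ space metric $(dr^2+dx^2)/r^2$, with layer $n$ at $r=b^n$, corresponds to $\rho=\ln r$ and $h_\mu=e^{-\rho}$.
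Its horizontal edges have length $1$ and its radial edges have length $\ln b$.

Now consider the vectors $(1,\ldots,1)$, $(\re c_{\alpha\mu})_\alpha$ and, for even $b$, $(\im c_{\alpha\mu})_\alpha$.
By Eqs.(\ref{eq:codd}) and (\ref{eq:ceven}), each has squared length $N$.
The real and imaginary parts of a column are orthogonal to each other, and each has zero sum.
Every later column is constant on their support.
Dividing by $\sqrt N$, we therefore obtain orthonormal vectors $E_0$, $E_\mu$, $E'_\mu$, and Eq.(\ref{eq:steady}) reads
\begin{equation}
X=-n\ln b\,E_0+\sum_\mu\bigl[\re s_n(j_\mu)E_\mu+\im s_n(j_\mu)E'_\mu\bigr]\;,
\end{equation}
where the last term is absent for odd $b$.
The steps of $s_n$ have unit length, and by Eq.(\ref{eq:keep}) only the first term changes along a radial edge.
Conditions (a) and (b) follow.
Together with Eq.(\ref{eq:relax}), this proves our first result.

{\it For every $d\ge1$ and $b\ge2$, let the reservoir be held at the values (\ref{eq:steady}), with $N$ given by Eq.(\ref{eq:N}).
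From any initial distribution, the spin-independent walk (\ref{eq:master}) converges to Eq.(\ref{eq:steady}) throughout the bulk, at a rate of at least $1/20$ for every $L$.
This steady state induces the AdS$_{d+1}$ space metric exactly.}

For example, $d=1$ and $b=2$ give three states, with $c_{\alpha1}=\sqrt2\,e^{2\pi i\alpha/3}$, $w_1=1/2$, and $A=2\cosh\sqrt2+4\cosh(1/\sqrt2)$.

Finally, we find the least number of states for any metric of the form (\ref{eq:warp}), with no assumption on the dynamics.
Define the ratios
\begin{equation}
\lambda_{n,\mu}=\frac{a_{n+1,\mu}}{a_{n,\mu}}=b\,\frac{h_\mu(\rho_{n+1})}{h_\mu(\rho_n)}\qquad(n<L)\;.
\end{equation}
We call the direction $\mu$ {\it frustrated} if $\lambda_{n,\mu}\notin\{b,b-2,b-4,\ldots\}$ for some $n$, and we let $\kappa$ be the number of frustrated directions.
Our second result is as follows.

{\it The metric (\ref{eq:warp}) is induced by some distribution if and only if every $h_\mu(\rho_n)$ is non-increasing in $n$.
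In that case, the least number of spin states is}
\begin{equation}
N_{\min}=d+1+\kappa\;.\label{eq:Nmin}
\end{equation}

To prove necessity, suppose that $X$ satisfies (a) and (b), and identify each edge with its increment.
In a horizontal plaquette, let $p,p'$ be the two edges of direction $\mu$ and $\tilde p,\tilde p'$ the two edges of direction $\nu\neq\mu$.
The plaquette closes, so $p'-p=\tilde p'-\tilde p$.
By (b), the two sides of this equation are orthogonal, so both vanish.
Hence a horizontal edge of direction $\mu$ in layer $n$ depends only on $j_\mu$.
We denote it by $t_{n,\mu}(j_\mu)$.

Next, take an edge $t$ of direction $\mu$ in layer $n+1$.
Let $u$ and $u'$ be the radial edges that descend from its initial and final sites, and let $t_1,\ldots,t_b$ be the edges of layer $n$ between their feet.
This face also closes:
\begin{equation}
t+(u'-u)=t_1+\cdots+t_b\;.\label{eq:face}
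\end{equation}
Since $t$ is orthogonal to $u$ and $u'$, we have $|t|\le|t_1+\cdots+t_b|$.
Thus $\lambda_{n,\mu}\le b$, which is the stated monotonicity.

Suppose further that $t_1,\ldots,t_b$ are all parallel.
We know that $u\perp t_1$ and $u'\perp t_b$, so $u$ and $u'$ are then orthogonal to every $t_k$.
The inner product of Eq.(\ref{eq:face}) with $u'-u$ gives $u'=u$, and $t$ is a sum of $b$ terms $\pm t_1$.
Consequently, if all the edges of direction $\mu$ in layer $n$ are parallel, then $\lambda_{n,\mu}\in\{b,b-2,\ldots\}$, and the edges of direction $\mu$ in layer $n+1$ are also all parallel.
By induction, a frustrated direction has non-parallel edges in every sufficiently low layer.

Choose a layer $n$ that is low enough for all the frustrated directions.
For each of them there is a $j_\mu^\ast$ such that $t_{n,\mu}(j_\mu^\ast-1)$ and $t_{n,\mu}(j_\mu^\ast)$ are linearly independent.
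Because each edge depends on only one coordinate, all these corners occur together at a single site $(j^\ast,n)$, whose remaining coordinates are arbitrary.
By (b), the horizontal edges at this site span at least $d+\kappa$ dimensions.
The radial edge descending from it is nonzero and orthogonal to all of them.
Hence $N\ge d+1+\kappa$.

To prove sufficiency, assume that $\lambda_{n,\mu}\le b$ for all $n$ and $\mu$.
Decompose $\mathbb R^{d+1+\kappa}$ orthogonally into a line with unit vector $E_0$ and subspaces $V_\mu$.
Here, $V_\mu$ is a plane if $\mu$ is frustrated and a line otherwise.
Let the curve $s_{L,\mu}$ alternate between two points of $V_\mu$ at distance $a_{L,\mu}$.
Obtain $s_{n,\mu}$ from $s_{n+1,\mu}$ by replacing each step with $b$ steps of length $a_{n,\mu}$ that have the same sum.
On a line, this is possible because $\lambda_{n,\mu}\in\{b,b-2,\ldots\}$.
In a plane, $b$ unit steps with a constant turning angle $\varphi$ have a sum of length $\sin(b\varphi/2)/\sin(\varphi/2)$.
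This takes every value between $b$ and $0$ as $\varphi$ goes from $0$ to $2\pi/b$, so the replacement is again possible.
Then
\begin{equation}
X(j,n)=\rho_nE_0+\sum_\mu s_{n,\mu}(j_\mu)
\end{equation}
satisfies (a) and (b), and $f_\alpha=\exp(\sqrt NX_\alpha)$ induces Eq.(\ref{eq:warp}).
This completes the proof of Eq.(\ref{eq:Nmin}).

If the rates may depend on $\alpha$, as they do in Ref.\cite{Konishi2}, each of these distributions is the steady state of a closed nearest-neighbor walk.
Keep the layers $0\le n\le L$, and give each edge the Metropolis rate\cite{Metropolis} $W_\alpha(v,v')=\min\{1,f_\alpha(v')/f_\alpha(v)\}$.
For each $\alpha$, this finite chain is irreducible and satisfies detailed balance.
It therefore converges to a multiple of $f_\alpha$, and such multiples do not affect Eq.(\ref{eq:metric}).

For the AdS$_{d+1}$ space, all the ratios $\lambda_{n,\mu}$ equal $1$.
Thus $\kappa=0$ for odd $b$ and $\kappa=d$ for even $b$, and Eq.(\ref{eq:Nmin}) shows that Eq.(\ref{eq:N}) is optimal.
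For even $b$, the argument needs only one cell of layer $n+1$, the $(b+1)^d$ sites of layer $n$ beneath it, and the radial edges descending from these two sets of sites.
Configurations of this finite patch with bounded edge lengths form a compact set up to translation.
Hence the bound $N\ge2d+1$ persists when (a) and (b) hold only up to a sufficiently small error, which depends on $d$ and $b$ alone.

In the setting of Ref.\cite{Konishi2}, namely $d=1$ and $b=2$, three states are necessary and sufficient, whatever length is assigned to the radial edges.
The simplest repair of the closed walk there is to replace the staggering of period two by one of period three:
\begin{equation}
f_\alpha(j,n)=2^n\exp\left[\sqrt{\tfrac23}\,\cos\frac{2\pi\bigl((-1)^nj-\alpha\bigr)}{3}\right].
\end{equation}
Since $2\equiv-1\pmod 3$, the cosine is constant along radial edges.
Along each layer, $X$ goes around a unit equilateral triangle orthogonal to $(1,1,1)$, so (a) and (b) hold.
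Equation (\ref{eq:Nmin}) also covers the exterior spatial slices of the BTZ black hole\cite{BTZ} and of the planar AdS--Schwarzschild black branes.
Their warp factors decrease strictly toward the horizon, so they need exactly $2d+1$ states in the binary network.

These results have the following limits.
They concern the equally weighted metric (\ref{eq:metric}), which is not the Fisher metric.
The term $\kappa$ in Eq.(\ref{eq:Nmin}) relies on using both forward and backward differences, whereas the bound $N\ge d+1$ holds under any convention because $g_{AB}$ has rank at most $N$.
The spin-independent walk has been constructed only for the AdS space, and its reservoir values are prescribed rather than derived from a conformal field theory.

Within this framework, Eq.(\ref{eq:N}) settles how many spins the AdS$_{d+1}$ space requires.
A total of $d$ states per site is never enough.
If instead each site carries several two-valued bipartite spins, whose joint states label $\alpha$, the number of spins needed is $\lceil\log_2(d+1)\rceil$ for odd $b$ and $\lceil\log_2(2d+1)\rceil$ for even $b$.
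It grows only logarithmically with the dimension.

\end{document}
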